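# The Optimal Inapproximability Factor Just Beyond Uniqueness in Two-Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

A two-state spin system with edge weights $\beta,\gamma\ge 0$ and external field $\mu>0$ assigns to an $n$-vertex graph $G=(V,E)$ the partition function

$$Z(G)=\sum_{\sigma:V\to\{0,1\}}\mu^{|\sigma^{-1}(0)|}\prod_{uv\in E}A_{\sigma(u),\sigma(v)},\qquad \mathbf A=\begin{bmatrix}\beta&1\\1&\gamma\end{bmatrix}.\tag{1}$$

When $\beta\gamma<1$ and uniqueness fails, $Z(G)$ is known to be hard to approximate on $d$-regular graphs within $e^{cn}$ for some $c>0$. For graphs of large girth we determine the optimal $c$, to leading order in the distance $\delta$ from the uniqueness threshold. It is
$$\Big(\frac{3\kappa}{2}+o(1)\Big)\,\pi_0\pi_1\,\frac{d-1}{d-2}\,\delta^2 ,$$
where $(\pi_0,\pi_1)$ is the spin marginal on the tree and $\kappa$ is a universal constant given by a one-dimensional variational problem. A semidefinite program attains this value, and improving on it is Unique Games-hard. On arbitrary $d$-regular graphs we show that the optimal $c$ is $\Theta(\delta^2)$, assuming only $\mathrm{NP}\ne\mathrm{RP}$.

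## 1 Introduction

The system (1) is *anti-ferromagnetic* if $\beta\gamma<1$. Its best-known cases are the hardcore model ($\beta=0$, $\gamma=1$) and the Ising model ($\beta=\gamma$). We fix the parameters and a degree $d\ge3$, and take a simple $d$-regular graph as input. An algorithm *approximates $Z$ within $e^{cn}$* if, with probability at least $3/4$, its output $\hat Z$ satisfies $|\ln\hat Z-\ln Z(G)|\le cn$.

The complexity of this problem is governed by uniqueness of the Gibbs measure on the $d$-regular tree. Inside the uniqueness region there is an FPTAS [29, 25, 19]. At the threshold, Glauber dynamics still mixes in polynomial time [4, 5].

On the other side, Dyer, Frieze and Jerrum [7] and Sly [26] proved hardness for the hardcore model. Cai, Chen, Guo and Lu [2] treated general $(\beta,\gamma)$ in the unit square. They ruled out relative error $10^{-4}$ once $d\ge h/(1-\beta\gamma)$, for a large constant $h$. Sly and Sun [27] extended hardness to the whole non-uniqueness region, with a factor $e^{cn}$ for an unspecified $c>0$; see also Galanis, Štefankovič and Vigoda [12].

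Recent work asks how hardness sets in as the threshold is crossed. Dense Ising models are studied in [13]. The closest result to ours is due to Ju, Liu and Yin [15], and concerns the hardcore model at fugacity $(1+\epsilon)\lambda_c(d)$. They approximate $Z$ in time $e^{O(\epsilon^2n/d)}\mathrm{poly}(n)$. For $\epsilon=\Theta(n^{-a})$ with $0<a<1/2$, they rule out polynomial-time approximation within $e^{c\epsilon^2n/d}$, for some constant $c>0$. None of these works identifies the best factor that polynomial time can achieve.

**Our Results.** Let $k=d-1$, and let $\hat x$ be the positive solution of $x=\mu\big(\frac{\beta x+1}{x+\gamma}\big)^k$. Define $\delta$ and a probability vector $\pi=(\pi_0,\pi_1)$ by

$$1+\delta=\frac{k(1-\beta\gamma)\hat x}{(\beta\hat x+1)(\hat x+\gamma)},\qquad \frac{\pi_0}{\pi_1}=\frac{\hat x(\beta\hat x+1)}{\hat x+\gamma}.$$

Uniqueness fails exactly when $\delta>0$. Our unit of error is

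$$\Gamma=3\pi_0\pi_1\,\frac{d-1}{d-2}\,\delta^2 .$$

For $\delta>0$ we have $1/k\le\pi_0/\pi_1\le k$ (Appendix B), so $\Gamma=\Theta_d(\delta^2)$.

Let $p(y)=2y^2-y^4$, and let $\xi$ be a standard Gaussian. Define

$$U(\lambda)=\sup_{f\text{ odd}}\mathbf E\big[p(f(\xi))-2\lambda f'(\xi)^2\big],\qquad \kappa=\sup_{0\le\lambda\le1}\big[(1-\lambda)^2-U(\lambda)\big].\tag{2}$$

Here $f$ ranges over locally absolutely continuous functions with $\mathbf E[f^4+f'^2]<\infty$. Section 5 shows that $0.16<\kappa\le2/3$.

**Theorem 1.** *For every $d\ge3$ and $\epsilon>0$ there is $\delta_0>0$ with the following property. Given any anti-ferromagnetic system with $0<\delta\le\delta_0$, for every sufficiently large constant $g$, on $d$-regular graphs of girth at least $g$:*

*(a) a deterministic polynomial-time algorithm approximates $Z$ within $\exp((\kappa/2+\epsilon)\Gamma n)$;*

*(b) assuming the Unique Games Conjecture, no randomized polynomial-time algorithm approximates $Z$ within $\exp((\kappa/2-\epsilon)\Gamma n)$, unless $\mathrm{NP}=\mathrm{RP}$.*

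A proof of the Unique Games Conjecture [16] has been announced in [23]. Given that result, (b) needs only $\mathrm{NP}\ne\mathrm{RP}$. For the hardcore model at fugacity $(1+\epsilon)\lambda_c(d)$, Theorem 1 gives the optimal exponent $(\frac{3\kappa}{8}+o(1))\frac{d-2}{d^2}\epsilon^2n$ as $\epsilon\to0$.

Our second theorem needs neither the girth assumption nor Unique Games.

**Theorem 2.** *For every $d\ge3$ there are $C,\delta_0>0$ such that, for any anti-ferromagnetic system with $0<\delta\le\delta_0$:*

*(a) a randomized polynomial-time algorithm approximates $Z$ within $\exp(C\Gamma n)$ on all $d$-regular graphs;*

*(b) no randomized polynomial-time algorithm approximates $Z$ within $\exp(\Gamma n/2500)$ on $d$-regular graphs, unless $\mathrm{NP}=\mathrm{RP}$.*

For the hardcore model, the scale $\delta^2n$ is due to [15]. Theorem 2 establishes it as the optimal approximation exponent for every anti-ferromagnetic system. Unlike [15], we keep $\delta$ fixed as $n$ grows. We do not know whether the constant in Theorem 1(a) can be achieved on graphs with short cycles, and we do not determine the optimal factor far from the threshold.

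**Proof Outline.** Earlier reductions analyze the phases of a specially chosen gadget. We instead compute $\ln Z(G)$, up to $o(\delta^2)n$, for *every* regular graph of large girth. The answer is the maximum of a double-well potential minus a quadratic energy on the edges. The algorithm and the hardness result then become statements about this one optimization problem.

To obtain the formula, we lower the interaction to its critical value and compensate by maximizing over external fields with a quadratic penalty. The second-order condition at a maximizer bounds the covariance matrix. This bound shows that the maximum barely changes along the way. At the critical value, correlation decay applies, and we expand the Bethe functional [30] to fourth order.

Several ingredients come from elsewhere.

- Using optimality conditions to get concentration is familiar from the Hamilton–Jacobi approach to mean-field models [21].
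- Our tree estimates use the potential of Li, Lu and Yin [19], in the $\ell_2$ form of [24]. The third-order contraction at criticality is also central to [15].
- The layout of our construction follows [2].
- Our rounding is of the type introduced in [10], and our long-code test is that of [17]. O'Donnell and Wu [22] matched such roundings and tests for Max-Cut.
- The algorithm of Theorem 2 is sequential importance sampling with Weitz's tree [29].

## 2 Proof of the Main Theorems

Throughout, $\delta>0$ is small. The constants $c,C>0$ and those hidden in $O(\cdot)$ depend only on $d$. Our algorithms tolerate an error linear in $n$, so the fixed real parameters are needed only to fixed precision.

An instance $I$ of E2LIN2 is a list of $M$ equations $x_i=\varsigma x_j$, with $\varsigma\in\{\pm1\}$. For $\tau>0$ define

$$\mathrm{Opt}_\tau(I)=\max_{y\ \mathrm{real}}\ \mathbf E\Big[\frac{p(y_i)+p(y_j)}2-\tau(y_i-\varsigma y_j)^2\Big],\tag{3}$$

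where the expectation is over a uniformly random equation. A graph is viewed as the instance with one equation $x_u=-x_v$ per edge.

Clearly $0\le\mathrm{Opt}_\tau\le1$. Clipping $y$ to $[-1,1]$ does not decrease the objective, so we always take maximizers in this range. At a maximizer the term involving $\tau$ is at most $1$ in absolute value. Hence

$$|\mathrm{Opt}_{(1+\epsilon)\tau}(I)-\mathrm{Opt}_\tau(I)|\le2|\epsilon|\qquad(|\epsilon|\le1/2).\tag{4}$$

From now on, put

$$\tau^*=\frac{d}{(d-2)\delta},\qquad \Phi=k\ln\pi_1+\frac d2\ln(\beta\hat x^2+2\hat x+\gamma).$$

The key lemma, proved in Section 3, is the following.

**Lemma 1.** *For each system with sufficiently small $\delta>0$ there is $g_0$ such that every $d$-regular graph $G$ of girth at least $g_0$ satisfies*
$$\frac1n\ln Z(G)=\Phi+\Gamma\cdot\mathrm{Opt}_{\tau^*}(G)+O(\delta^{9/4}).$$

Next we embed an arbitrary instance into a regular graph of large girth.

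**Construction of $G$ from an instance of E2LIN2.** The parameters are $\tau_0>0$, integers $R$ and $g\ge4R+10$, and a large even integer $N$. Put $q=\lfloor\tau_0\delta dN\rfloor$. Let $d_i\ge1$ be the number of occurrences of $x_i$.

1. For each $i$, take a $d$-regular bipartite graph $H_i$ with sides $U_i,V_i$ of size $d_iN$, girth at least $g$, and second largest eigenvalue at most $d-1/10$. Choose a maximal set of its edges at pairwise distance at least $2R+2$, and call them *ports*.
2. For each equation $x_i=\varsigma x_j$, repeat the following $q$ times. Choose unused ports $uv$ of $H_i$ and $u'v'$ of $H_j$, with $u\in U_i$ and $u'\in U_j$, at distance at least $g$ in the current graph. Delete both. Add the *cross edges* $uv',vu'$ if $\varsigma=1$, and $uu',vv'$ if $\varsigma=-1$.

The result is $d$-regular and has $n=4MN$ vertices. Section 4 proves:

**Lemma 2.** *Given $d$, $\tau_0$ and $\epsilon>0$, there is $R$ such that the following holds for all sufficiently small $\delta$, all $g\ge4R+10$, and a sufficiently large constant $N$. The construction succeeds in polynomial time with probability at least $0.99$. The resulting graph has girth at least $g$, and*
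$$|\mathrm{Opt}_{\tau^*}(G)-\mathrm{Opt}_{\tau_0}(I)|\le\epsilon.$$

Section 5 determines the approximability of (3).

**Lemma 3.** *Let $\epsilon>0$.*

*(a) For every $\tau$, one can estimate $\mathrm{Opt}_\tau(I)$ within additive error $\kappa/2+\epsilon$ in deterministic polynomial time.*

*(b) Assume the Unique Games Conjecture. For every $\lambda\in(0,1)$ there is $\tau_0$ such that it is NP-hard to distinguish $\mathrm{Opt}_{\tau_0}(I)\ge(1-\lambda)^2-\epsilon$ from $\mathrm{Opt}_{\tau_0}(I)\le U(\lambda)+\epsilon$.*

*(c) For $\tau_0=1/128$, it is NP-hard to distinguish $\mathrm{Opt}_{\tau_0}(I)\ge1-\tau_0-\epsilon$ from $\mathrm{Opt}_{\tau_0}(I)\le1-\tau_0-1/1024+\epsilon$.*

*Proof of Theorem 1.* By Lemma 1, the quantity $\big(\frac1n\ln Z(G)-\Phi\big)/\Gamma$ equals $\mathrm{Opt}_{\tau^*}(G)+O(\delta^{1/4})$. Part (a) therefore follows from Lemma 3(a).

For (b), assume $\epsilon<\kappa/2$. The bracket defining $\kappa$ in (2) vanishes at $\lambda=0$ and $\lambda=1$. So we can choose $\lambda\in(0,1)$ at which it exceeds $\kappa-\epsilon/4$. Apply Lemma 3(b) and then Lemma 2, each with error $\epsilon/8$. Take $\delta$ so small that the $O(\delta^{1/4})$ term is at most $\epsilon/8$.

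The two cases of Lemma 3(b) now give values of $\frac1n\ln Z(G)$ separated by at least $(\kappa-\epsilon)\Gamma$. An approximation within $\exp((\kappa/2-\epsilon)\Gamma n)$ distinguishes them. Thus $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$. □

For graphs with short cycles we use one more lemma, proved in Section 6.

**Lemma 4.** *For sufficiently small $\delta>0$, a randomized algorithm using $n\cdot d^{O(1/\delta)}$ arithmetic operations outputs, on any $d$-regular graph, a number $Y$ with $\mathbf E|Y-\ln Z(G)|\le C\delta^2n+2$.*

*Proof of Theorem 2.* Part (a) follows from Lemma 4 and Markov's inequality, with graphs on fewer than $\delta^{-2}$ vertices handled by brute force. For (b), repeat the proof of Theorem 1(b) with Lemma 3(c), noting that $2/2500<1/1024$. □

## 3 Proof of Lemma 1

Let $\theta^*=(1+\delta)/k$. Define $\phi(0)=\sqrt{\pi_1/\pi_0}$ and $\phi(1)=-\sqrt{\pi_0/\pi_1}$, so that $\phi$ has mean $0$ and variance $1$ under $\pi$. Write $\phi_v=\phi(\sigma(v))$. For $s\in[-1,\delta]$ and $h\in\mathbb R^V$, set

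$$F(s,h)=\ln\mathbf E_{\sigma\sim\pi^V}\Big[e^{\sum_vh_v\phi_v}\prod_{uv\in E}(1-\theta\phi_u\phi_v)\Big],\qquad\theta=\frac{1+s}k .$$

Appendix B shows that

$$\ln Z(G)=\Phi n+F(\delta,0),\tag{5}$$

and that all edge weights are positive for $s<\delta$. The function $F$ is unchanged when the two spins are renamed, so we assume $\pi_0\le\pi_1$. We write $\langle\cdot\rangle$ for Gibbs averages.

A *message* $t\in[-\infty,\infty]$ stands for the law of a spin proportional to $\pi_ie^{t\phi(i)}$. The values $\pm\infty$ pin the spin. Let $X(t)$ be the mean of $\phi$ under this law. On a tree, a child with message $t$ multiplies the weight of its parent's spin $i$ by $1-\theta X(t)\phi(i)$. Messages therefore obey

$$t_v=h_v+\sum_{w\text{ child of }v}L(t_w),\qquad L(t)=X^{-1}(-\theta X(t)).\tag{6}$$

Put $T=kL$. Near zero, $X(t)=t+O(t^2)$ and $L(t)=-\theta t+O(t^2)$. For $s<\delta$ the function $L$ is bounded, and $L\le L(-\infty)\le C$.

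The next lemma is proved in Appendix A. It concerns finite rooted trees in which every vertex is either a leaf with a prescribed message, or has exactly $k$ children and obeys (6).

**Lemma 5.** *Let $0\le s<\delta$ and $\|h\|_\infty\le\eta$, with $\delta$ and $\eta$ sufficiently small.*

*(i) If no leaf has depth less than $R$, the root message is $O(\sqrt s+\eta^{1/3}+R^{-1/2})$.*

*(ii) There is a metric on messages, dominating $|L(t)-L(t')|$, with the following property. Let $\Delta_v$ be the distance at $v$ between two solutions of (6). At every internal vertex,*
$$\Delta_v^2\le\frac{1+C(s+\eta)}k\sum_{w\text{ child of }v}\Delta_w^2 .$$
*If the solutions agree at all leaves of depth less than $R$, then $\Delta_{\rm root}^2=O(s+\eta+1/R)$.*

*(iii) For $s=0$, we have $T(T(t))=t-\frac{1-\theta^2}{6\pi_0\pi_1}t^3+O(t^4)$.*

*(iv) If instead $-1<s<0$ and $h=0$, the root message in (i) tends to $0$ as $R\to\infty$, uniformly in the leaf messages.*

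We will repeatedly use

$$\partial_sF=-\frac1k\sum_{uv\in E}\Big\langle\frac{\phi_u\phi_v}{1-\theta\phi_u\phi_v}\Big\rangle=-\frac1k\sum_{uv\in E}\frac{\langle\phi_u\phi_v\rangle_{G-uv}}{\langle1-\theta\phi_u\phi_v\rangle_{G-uv}} .\tag{7}$$

Let $h=0$. Since $L\le C$, each spin equals $1$ with probability at least $c$, conditionally on all the others. Also $\phi(1)^2\le1$, so the denominators on the right of (7) are at least $c$. With $s_1=\delta-\delta^3$, it follows that on *every* $d$-regular graph

$$F(\delta,0)=F(s_1,0)+O(\delta^3n).\tag{8}$$

Now suppose that the girth is large. Condition on the spins far from an edge $uv$, and let $t,t'$ be the two messages across it. The conditional mean of $\phi_u\phi_v/(1-\theta\phi_u\phi_v)$ is

$$\frac{X(t)X(t')}{1-\theta X(t)X(t')}.\tag{9}$$

We have $F(-1,0)=0$. By Lemma 5(iv) and dominated convergence in (7), $F(0,0)/n\to0$ uniformly as the girth grows. Let $R=\lceil\delta^{-2}\rceil$. We fix $g_0>4R+4$ so large that $|F(0,0)|\le\delta^3n$.

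### 3.1 Step 1: Moving to the threshold

For $0\le s\le s_1$, let $a_s=\frac kd(\delta-s)$ and

$$\mathcal F(s)=\max_{h\in\mathbb R^V}\Big[F(s,h)-\frac{\|h\|_2^2}{2a_s}\Big].$$

The maximum exists because $F$ is Lipschitz in $h$. Let $h$ be a maximizer, and let $m_v=\langle\phi_v\rangle$. The first- and second-order conditions are

$$h=a_sm,\qquad\mathrm{Cov}(\phi)\preceq a_s^{-1}\mathrm{Id}.\tag{10}$$

In particular $\eta:=\|h\|_\infty=O(\delta)$. Conditioning on the spins at distance $R+1$ from a vertex, Lemma 5(i) gives $\|m\|_\infty=O(\sqrt\delta+\eta^{1/3})$. Substituting this into $h=a_sm$ gives $\eta=O(\delta^{3/2}+\delta\eta^{1/3})$. Hence

$$\|h\|_\infty=O(\delta^{3/2}),\qquad\|m\|_\infty=O(\sqrt\delta).\tag{11}$$

**Lemma 6.** *At any maximizer, $\partial_sF(s,h)=\frac k{2d}\|m\|_2^2+O(\delta^{3/2}n)$.*

*Proof.* Choose $r=O(\ln(1/\delta))$ with $(2\sqrt k/d)^{2r}\le\delta^5$. Fix an edge $uv$ and condition on all spins at distance at least $2R$ from it. Write $\tilde m_w$ for the conditional mean of $\phi_w$, and $t_{w\to w'}$ for the resulting messages.

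Within distance $r+1$ of $uv$, all messages are $O(\sqrt\delta)$, by Lemma 5(i) and (11). In this region we linearize the identities
$$\tilde m_w=X\big(t_{w\to w'}+L(t_{w'\to w})\big)=X\Big(h_w+\sum_{w''\sim w}L(t_{w''\to w})\Big).$$
This gives

$$t_{w\to w'}=\frac{\tilde m_w+\theta\tilde m_{w'}}{1-\theta^2}+O(\delta),\qquad\tilde m_w=-\theta\sum_{w'\sim w}t_{w'\to w}+O(\delta).\tag{12}$$

Eliminating the messages yields $(1+k\theta^2)\tilde m_w+\theta\sum_{w'\sim w}\tilde m_{w'}=O(\delta)$. Let $P$ be the transition matrix of the simple random walk on $G$. Since $\theta=1/k+O(\delta)$, we obtain

$$\tilde m_w=-(P\tilde m)_w+O(\delta).\tag{13}$$

We draw two consequences. First, averaging (13) at $w=u$ over the conditioning gives $m_u+(Pm)_u=O(\delta)$. This holds at every vertex, so

$$\sum_{uv\in E}(m_u+m_v)^2=d\sum_um_u\big(m_u+(Pm)_u\big)=O(\delta^{3/2}n).\tag{14}$$

Second, iterating (13) gives $\tilde m_u=(-1)^r(P^r\tilde m)_u+O(r\delta)$, and $(P^r\tilde m)_u$ is a conditional expectation of $(P^r\phi)_u$. The walk on the $d$-regular tree has operator norm $2\sqrt k/d$. By the girth assumption, therefore, $\|P^r(u,\cdot)\|_2^2\le\delta^5$. Using (10) and $a_s\ge\frac kd\delta^3$, we get

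$$\mathrm{Var}(\tilde m_u)\le2\delta^5/a_s+O(r^2\delta^2)=O(\delta^{3/2}).$$

The same bound holds for $v$. By (9) and (12), up to an error $O(\delta^{3/2})$,

$$-\Big\langle\frac{\phi_u\phi_v}{1-\theta\phi_u\phi_v}\Big\rangle=-\frac{(m_u+\theta m_v)(m_v+\theta m_u)}{(1-\theta^2)^2}=\frac{m_u^2+m_v^2}{2(1+\theta)^2}-\frac{(1+\theta^2)(m_u+m_v)^2}{2(1-\theta^2)^2}.$$

Sum over the edges, and use (7), (14) and $1+\theta=d/k+O(\delta)$. □

The function $\mathcal F$ is a maximum of smooth functions of $s$ over a compact set of fields, so it is Lipschitz. Wherever it is differentiable, (10) and Lemma 6 give

$$\mathcal F'(s)=\partial_sF(s,h)-\frac k{2d}\cdot\frac{\|h\|_2^2}{a_s^2}=O(\delta^{3/2}n).$$

At $s=s_1$, convexity of $F$ in $h$ gives $0\le\mathcal F(s_1)-F(s_1,0)\le h\cdot m=O(\delta^3n)$. Together with (8), this proves

$$F(\delta,0)=\mathcal F(0)+O(\delta^{5/2}n).\tag{15}$$

### 3.2 Step 2: The Bethe functional at the threshold

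For the rest of this section, $s=0$ and $\theta=1/k$. Let $J=(\phi(1),\phi(0))$, an open interval. Define
$$\Lambda(t,t')=\ln\sum_{i,j}\pi_i\pi_j\big(1-\theta\phi(i)\phi(j)\big)e^{t\phi(i)+t'\phi(j)}.$$
This is the log-partition function of an exponential family with full support. Its gradient

$$(m,m')=\big(X(t+L(t')),\,X(t'+L(t))\big)\tag{16}$$

is therefore a diffeomorphism from $\mathbb R^2$ onto $J^2$. Let $D(m)=\int_0^mX^{-1}$. Using (16), define

$$\psi(m,m')=\Lambda(t,t')-tm-t'm'+\frac kd\big(D(m)+D(m')\big),\qquad S(m)=\sum_{uv\in E}\psi(m_u,m_v).$$

The function $\psi$ is symmetric, $\psi(0,0)=0$, and

$$\partial_m\psi=-t+\frac kd\big(t+L(t')\big)=\frac{T(t')-t}d .\tag{17}$$

For $m\in J^V$, let $(t_{u\to v},t_{v\to u})$ correspond to $(m_u,m_v)$ under (16). Then
$$\frac{\partial S}{\partial m_u}=\sum_{v\sim u}L(t_{v\to u})-X^{-1}(m_u).$$
The sum is bounded, while $X^{-1}$ diverges at the ends of $J$. Thus both of the following maxima are attained in $J^V$:

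$$B(h)=\max_m\,[S(m)+h\cdot m],\qquad B^*=\max_m\Big[S(m)+\frac{a_0}2\|m\|_2^2\Big]=\max_h\Big[B(h)-\frac{\|h\|_2^2}{2a_0}\Big].$$

At a maximizer for $B(h)$, the derivative formula and (16) give

$$m_u=X\Big(h_u+\sum_{v\sim u}L(t_{v\to u})\Big),\qquad t_{u\to v}=h_u+\sum_{w\sim u,\,w\ne v}L(t_{w\to u}).$$

These equations can be unrolled into a tree of any depth, so Lemma 5 applies to them. For $h=0$, part (i) gives $m=0$, so $B(0)=0$. A maximizer $m$ for $B^*$ satisfies the same equations with $h=a_0m$. It therefore obeys (11), by the same argument as before, and this $h$ attains the second expression for $B^*$.

Now fix any $h$ with $\|h\|_\infty=O(\delta^{3/2})$. For $z\in[0,1]$, the derivative of $F(0,zh)$ in $z$ is $h\cdot\langle\phi\rangle$. For almost every $z$, the derivative of the convex function $B(zh)$ is $h\cdot m$, where $m$ is a maximizer.

Both $\langle\phi_u\rangle$ and $m_u$ are averages of root values on the same tree of depth $R+1$, with the same fields. Only the leaf messages differ. By Lemma 5(ii), $|\langle\phi_u\rangle-m_u|=O(\delta^{3/4})$. Integrating over $z$ and using $|F(0,0)|\le\delta^3n$, we get $F(0,h)=B(h)+O(\delta^{9/4}n)$.

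The maxima defining $\mathcal F(0)$ and $B^*$ are both attained at fields of this size. Hence

$$\mathcal F(0)=B^*+O(\delta^{9/4}n).\tag{18}$$

### 3.3 Step 3: Expansion to fourth order

Near the origin, (16) reads $m=t-\theta t'$ and $m'=t'-\theta t$ to first order. By (17) and symmetry, $\partial_{m'}\psi$ vanishes on the curve $t'=T(t)$. On this curve $m=(1+\theta)t+O(t^2)$, and
$$m'=W(m):=-m+\alpha m^2+O(m^3)$$
for some $\alpha=O(1)$. Along the curve, the derivative of $\psi$ in $m$ is $(T(T(t))-t)/d$. Lemma 5(iii) therefore gives

$$\psi(m,W(m))=-\frac{(1-\theta)\,m^4}{24d\,\pi_0\pi_1(1+\theta)^2}+O(|m|^5).$$

To first order, $\partial_{m'}\psi=-(t+t')/d=-(m+m')/(d(1-\theta))$. So for $m,m'=O(\sqrt\delta)$, Taylor's theorem in $m'$ gives

$$\psi(m,m')=\psi(m,W(m))-\frac{1+O(\sqrt\delta)}{2d(1-\theta)}\big(m'-W(m)\big)^2 .$$

Change coordinates to $z=m-\alpha m^2/2$ and $z'=m'-\alpha m'^2/2$. Since $m+m'=z+z'+O(\delta)$,

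$$m'-W(m)=z+z'+\frac\alpha2(m'^2-m^2)+O(\delta^{3/2})=\big(1+O(\sqrt\delta)\big)(z+z')+O(\delta^{3/2}).$$

The square of this expression is $(1+O(\sqrt\delta))(z+z')^2+O(\delta^{5/2})$. Average over both orientations of every edge, and recall that $a_0=\delta/(1+\theta)$. For $\|m\|_\infty=O(\sqrt\delta)$ we obtain

$$\frac1n\Big[S(m)+\frac{a_0}2\|m\|_2^2\Big]=\mathbf E_v\big[A_2z_v^2-A_4z_v^4\big]-\big(1+O(\sqrt\delta)\big)A_E\,\mathbf E_{uv}(z_u+z_v)^2+O(\delta^{5/2}),$$

where

$$A_2=\frac\delta{2(1+\theta)},\qquad A_4=\frac{1-\theta}{48\pi_0\pi_1(1+\theta)^2},\qquad A_E=\frac1{4(1-\theta)} .$$

Substitute $z_v=y_v\sqrt{A_2/(2A_4)}$. We have $A_2^2/(4A_4)=\Gamma$ and $2A_E/A_2=\tau^*$. So the right side becomes $\Gamma$ times the objective (3) with $\tau=(1+O(\sqrt\delta))\tau^*$, plus $O(\delta^{5/2})$.

The expansion applies at a maximizer for $B^*$, by (11). It also applies at the vector $m$ corresponding to any $y\in[-1,1]^V$. With (4), these two facts give
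$$B^*/n=\Gamma\cdot\mathrm{Opt}_{\tau^*}(G)+O(\delta^{5/2}).$$
Combining this with (5), (15) and (18) proves Lemma 1. □

## 4 Proof of Lemma 2

**The construction succeeds.** A random $d$-regular graph from the configuration model has girth at least $g$ with probability tending to a positive constant [1]. With probability tending to $1$, all its nontrivial eigenvalues have absolute value at most $2\sqrt k+0.01<d-1/10$ [11]. Both properties can be checked in polynomial time. We sample graphs on $d_iN$ vertices until one passes, and let $H_i$ be its bipartite double cover.

By maximality, $H_i$ has at least $d_iN/d^{2R+3}$ ports. We use $d_iq\le\tau_0\delta d\,d_iN$ of them, which is at most half when $\delta$ is small. At most $d^{g+2}$ edges lie within distance $g$ of a given port. So for large $N$, a suitable pair of ports is always available.

Each replacement preserves the girth, as in [9]. Indeed, a cycle through a new edge contains either an old path joining the two ports, or an old path joining the two ends of one port while avoiding it. These paths have length at least $g$ and $g-1$, respectively.

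**Dumbbells.** Given $y$ on $V(G)$, put $f=y$ on each $U_i$ and $f=-y$ on each $V_i$. The *energy* $(y_w+y_{w'})^2$ of an edge then equals $(f_w-f_{w'})^2$ for an edge of some $H_i$. For a cross edge with sign $\varsigma$, it equals $(f_w-\varsigma f_{w'})^2$.

Each end $w$ of a deleted port is the root of a complete $k$-ary tree of depth $R$ in $H_i$. These trees are vertex-disjoint and contain no port. A cross edge $ww'$ together with its two trees is a *dumbbell*. Let $\bar f_w$ be the mean of $f$ over the $k^R$ leaves of the tree at $w$.

The quantity $\bar f_w-\varsigma\bar f_{w'}$ is a signed sum of the edge differences in the dumbbell. The cross edge has coefficient $1$, and the edges at depth $j$ have coefficient $k^{-j}$. By Cauchy–Schwarz, the dumbbell has energy at least

$$\frac{(\bar f_w-\varsigma\bar f_{w'})^2}{\varrho},\qquad\varrho=1+2\sum_{j=1}^Rk^{-j}.\tag{19}$$

If $f$ is constant on each of the two leaf sets, equality is attained by interpolating with differences proportional to these coefficients. The interpolation stays in $[-1,1]$ if the leaf values do.

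There are $2q$ cross edges per equation, and $|E|=2dMN$. Put $\tau_1=\tau^*q/(dN\varrho)$. Since $\varrho\to d/(d-2)$ as $R\to\infty$, we can make $\tau_1/\tau_0$ arbitrarily close to $1$ by taking $R$ and $N$ large. By (4), it suffices to compare $\mathrm{Opt}_{\tau^*}(G)$ with $\mathrm{Opt}_{\tau_1}(I)$.

**Lower bound.** Take a maximizer $z$ for $\mathrm{Opt}_{\tau_1}(I)$. Put $f=z_i$ on $H_i$, except inside the dumbbells, where we use the interpolation above. The energy terms of the two objectives then agree exactly. Only an $O(\tau_0\delta k^R)$ fraction of the vertices lie in dumbbells, so
$$\mathrm{Opt}_{\tau^*}(G)\ge\mathrm{Opt}_{\tau_1}(I)-O(\tau_0\delta k^R).$$

**Upper bound.** Take a maximizer $y$ for $\mathrm{Opt}_{\tau^*}(G)$, and let $z_i$ be the mean of $f$ on $H_i$. The total energy is at most $|E|/\tau^*=O(\delta n)$. Restoring the deleted ports adds $O(\tau_0\delta n)$, because $|f|\le1$. The spectral gap of the graphs $H_i$ thus gives

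$$\sum_i\sum_{v\in H_i}(f_v-z_i)^2=O\big((1+\tau_0)\delta n\big).\tag{20}$$

Consequently, replacing $f$ by $z_i$ on each $H_i$ changes the potential term by $O(\sqrt{(1+\tau_0)\delta})$.

By Jensen's inequality and the disjointness of the trees, the sum of $(\bar f_w-z_i)^2$ over all ends of deleted ports is at most $k^{-R}$ times (20). Now apply (19) and the triangle inequality in $\ell_2$:

$$\sqrt{\tau_1\mathbf E(z_i-\varsigma z_j)^2}\le\sqrt{\tau^*\mathbf E_{uv}(y_u+y_v)^2}+O\Big(\sqrt{(1+\tau_0)k^{-R}}\Big).$$

The first term on the right is at most $1$. Choosing $R$ large and then $\delta$ small, we see that $z$ loses arbitrarily little compared with $y$. □

## 5 Proof of Lemma 3

### 5.1 Part (a): The semidefinite program

Replace each $y_i$ in (3) by a vector $Y_i$ of length $r_i$. Let $M_2$ and $M_4$ be the averages of $r_i^2$ and $r_i^4$, with weights $d_i/(2M)$. Let $\mathcal E=\tau\mathbf E\|Y_i-\varsigma Y_j\|^2$.

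The objective $2M_2-M_4-\mathcal E$ is concave in the Gram matrix. Its maximum $\omega$ can therefore be computed to any fixed accuracy in polynomial time, and $\mathrm{Opt}_\tau(I)\le\omega\le1$.

An optimal solution cannot be improved by rescaling. Hence $\mathcal E=2M_2-2M_4$ and $\omega=M_4$. Also $M_2\le\sqrt\omega$.

Take an odd function $f$ as in (2), with Hermite coefficients $\hat f_l$. Put
$$A=\mathbf Ef'^2=\sum_l l\hat f_l^2,\qquad A'=\mathbf Ef^2\le A,\qquad A''=\mathbf Ef^4.$$
For a standard Gaussian vector $\boldsymbol\xi$, let $y_i=r_if(\boldsymbol\xi\cdot Y_i/r_i)$, with $y_i=0$ if $r_i=0$. Let $\rho$ be the cosine of the angle between $Y_i$ and $\varsigma Y_j$. Since $1-\rho^l\le l(1-\rho)$,

$$\mathbf E(y_i-\varsigma y_j)^2=\sum_{l\text{ odd}}\hat f_l^2\big[(r_i-r_j)^2+2r_ir_j(1-\rho^l)\big]\le A\,\|Y_i-\varsigma Y_j\|^2 .$$

Therefore

$$\mathrm{Opt}_\tau(I)\ge2A'M_2-A''M_4-A\mathcal E\ge(2A-A'')\,\omega-2(A-A')\sqrt\omega .$$

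The right side is exactly the value in (2) of the function $\omega^{1/4}f$ at $\lambda=1-\sqrt\omega$. Taking the supremum over $f$ gives $\mathrm{Opt}_\tau(I)\ge U(1-\sqrt\omega)\ge\omega-\kappa$. We output $\omega-\kappa/2$. □

### 5.2 Part (b): The reduction from Unique Games

We use the conjecture in its standard regular form [16, 18]. For every $\zeta>0$ there is $K$ such that, for unique games with $K$ labels on a biregular bipartite graph, it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$. We also use two known theorems.

- *Invariance* [20]. Fix a degree $D$ and a Lipschitz function $\chi$. Let $Q$ be a multilinear polynomial of degree at most $D$, with variance at most $1$ and all influences at most $\iota$. Then the expectations of $\chi(Q)$ under uniform $\pm1$ inputs and under Gaussian inputs differ by $o(1)$ as $\iota\to0$, uniformly in the number of variables.
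- *Gaussian rearrangement* [8, 3]. Let $Q$ lie in the Gaussian Sobolev space $W^{1,2}(\mathbb R^K)$. The nondecreasing function $Q^*$ of one Gaussian variable that has the same law as $Q$ satisfies $\mathbf E[(Q^{*\prime})^2]\le\mathbf E\|\nabla Q\|^2$.

Choose a rational $\rho<1$ so close to $1$ that $\tau_0=\lambda/(1-\rho)\ge\max(1,64/\epsilon^2)$. For each right vertex $w$ of the game, introduce variables $y_w(x)$ for $x\in\{\pm1\}^K$, identifying $y_w(-x)$ with $-y_w(x)$.

Choose a left vertex $v$, independent neighbors $w,w'$ of $v$, and $\rho$-correlated uniform strings $x,x'$. The corresponding equation equates $f_w(x)$ and $f_{w'}(x')$, where $f_w$ is $y_w$ with its coordinates permuted by the constraint on $vw$. The probabilities have a polynomially bounded common denominator, so repeating equations gives an instance $I$.

**Completeness.** Given a labeling of value at least $1-\zeta$, let $y_w(x)$ be $\sqrt{1-\lambda}$ times the coordinate of $x$ indexed by the label of $w$. The objective is at least
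$$2(1-\lambda)-(1-\lambda)^2-2\lambda(1-\lambda)-8\tau_0\zeta=(1-\lambda)^2-8\tau_0\zeta .$$

**Soundness.** Take a maximizer $y$, fix $v$, and let $f=\mathbf E_wf_w$. This is an odd function with values in $[-1,1]$. Put $\mathcal V=\mathbf E_x\mathrm{Var}_wf_w(x)$.

Replacing every $f_w$ by $f$ lowers the potential term by at most $2\mathcal V$, since $p''\le4$. It lowers the energy term by exactly $2\tau_0\mathcal V$. So the contribution of $v$ is at most

$$\mathrm{val}(f)=\mathbf E\,p(f)-2\tau_0\sum_S(1-\rho^{|S|})\hat f(S)^2 .$$

Choose $D$ with $\rho^D\le1/2$. We claim that $\mathrm{val}(f)\le U(\lambda)+\epsilon/2$ whenever all degree-$D$ influences $\sum_{S\ni l,\,|S|\le D}\hat f(S)^2$ are at most a sufficiently small $\iota$.

Since $U\ge0$, we may assume $\mathrm{val}(f)\ge0$. Then $\sum_S(1-\rho^{|S|})\hat f(S)^2\le1/(2\tau_0)$. Let
$$Q(x)=\sum_{|S|\le D}\rho^{|S|}\hat f(S)\prod_{l\in S}x_l .$$
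It follows that $\|f-Q\|_2^2\le1/\tau_0$.

Let $\bar Q$ be $Q$ clipped to $[-1,1]$. The composition of $p$ with clipping is $2$-Lipschitz. By invariance, for small $\iota$,

$$\mathbf E\,p(f)\le\mathbf E\,p(\bar Q(\boldsymbol\xi))+2/\sqrt{\tau_0}+\epsilon/4\le\mathbf E\,p(\bar Q(\boldsymbol\xi))+\epsilon/2 .$$

Since $l\rho^{2l}\le(1-\rho^l)/(1-\rho)$, we also have

$$2\lambda\,\mathbf E\|\nabla\bar Q(\boldsymbol\xi)\|^2\le2\lambda\sum_S|S|\rho^{2|S|}\hat f(S)^2\le2\tau_0\sum_S(1-\rho^{|S|})\hat f(S)^2 .$$

The function $\bar Q$ is odd, so its law is symmetric and its rearrangement $\bar Q^*$ is odd. Using $\bar Q^*$ in (2) proves the claim.

Now suppose $\mathrm{Opt}_{\tau_0}(I)>U(\lambda)+\epsilon$. Then for at least an $\epsilon/2$ fraction of the vertices $v$, some coordinate of $f$ has degree-$D$ influence above $\iota$. Label $v$ with that coordinate. By convexity, the matching coordinate of $y_w$ has degree-$D$ influence at least $\iota/2$ for at least an $\iota/2$ fraction of the neighbors $w$.

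Each $y_w$ has at most $2D/\iota$ such coordinates. Label $w$ with a random one, if there is any. In expectation this satisfies at least an $\epsilon\iota^2/(8D)$ fraction of the constraints. Taking $\zeta$ smaller than both this fraction and $\epsilon/(8\tau_0)$ completes the proof. □

### 5.3 Part (c): The reduction from E2LIN2

Let $\upsilon$ be the least fraction of equations violated by a $\pm1$ assignment. Håstad [14] showed that, for every $\epsilon>0$, it is NP-hard to distinguish $\upsilon\le1/4+\epsilon$ from $\upsilon\ge5/16-\epsilon$. It therefore suffices to prove

$$1-4\tau\upsilon\le\mathrm{Opt}_\tau(I)\le1-4\tau\upsilon+16\tau^2,$$

because $\tau/4-16\tau^2=1/1024$ at $\tau=1/128$.

The lower bound comes from $\pm1$ assignments. For the upper bound, put $e_i=1-|y_i|$, so that $p(y_i)\le1-e_i^2$. An equation violated by the signs of $y$ has energy $(2-e_i-e_j)^2\ge4-4(e_i+e_j)$. The bound follows from $4\tau e-e^2/2\le8\tau^2$. □

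### 5.4 Bounds on $\kappa$

Linear functions in (2) give $U(\lambda)\ge(1-\lambda)^2/3$, so $\kappa\le2/3$.

For the other direction, let $f$ be odd. Then $\mathbf Ef'^2\ge3\,\mathbf Ef^2-2\hat f_1^2$. By Hölder's inequality,
$$\hat f_1^2\le\|\xi\|_{4/3}^2\|f\|_4^2\le\sqrt{2/\pi}\,\|f\|_4^2.$$
Thus $U(1/3)\le\max_z\big[\frac43\sqrt{2/\pi}\,z-z^2\big]=\frac8{9\pi}$, and $\kappa\ge\frac49\big(1-\frac2\pi\big)>0.16$.

## 6 Proof of Lemma 4

By (5) and (8), it suffices to estimate $F:=F(s_1,0)$. Write $e^F=\sum_\sigma w(\sigma)$, where $w(\sigma)=\prod_v\pi_{\sigma(v)}\prod_{uv}(1-\theta\phi_u\phi_v)$. In this section let $R=\lceil1/\delta\rceil$.

By Weitz's theorem [29], the law of $\sigma(v)$, conditioned on the spins of any set of other vertices, equals the root marginal of the tree of self-avoiding walks from $v$. In this tree a walk ends at a pinned leaf when it closes a cycle or reaches a conditioned vertex. The root has $d$ children, and every other internal vertex has $k$.

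The algorithm visits the vertices in uniformly random order. At $v$, it forms this tree with all earlier spins pinned. It truncates the tree at depth $2R$, puts message $0$ on the new leaves, and computes the root value $\hat t_v$ by (6). It then draws $\sigma(v)$ from the law with message $\hat t_v$. Let $\mathcal Q$ be the law of $\sigma$ given the order. The estimate of $F$ is
$$Y_0=\ln w(\sigma)-\ln\mathcal Q(\sigma).$$

Let $t_v$ be the root value without truncation. Let $N_v$ count the self-avoiding walks of length $R$ from $v$ that avoid all earlier vertices.

By Lemma 5(ii), the squared distance between the true and truncated messages is $O(\delta)$ at each of the $N_v$ internal vertices of depth $R$. It is zero at every leaf of depth at most $R$. Applying the first inequality of Lemma 5(ii) to the top $R$ levels gives

$$(\hat t_v-t_v)^2\le C(1+C\delta)^R\,k^{-R}N_v\,\delta=O(\delta\,k^{-R}N_v).$$

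This bound holds whatever spins were drawn. A given walk is counted in $N_v$ only if $v$ comes first among its $R+1$ vertices. Hence $\mathbf EN_v\le dk^{R-1}/(R+1)$, and $\mathbf E(\hat t_v-t_v)^2=O(\delta^2)$.

The relative entropy between the laws with messages $\hat t$ and $t$ is $O((\hat t-t)^2)$, since $X'$ is bounded. By the chain rule,

$$\mathbf E[F-Y_0]=\mathbf E\,\mathrm{KL}\big(\mathcal Q\,\big\|\,e^{-F}w\big)=O(\delta^2n).$$

Finally, $\mathbf E\,e^{Y_0-F}=1$, so $\mathbf E(Y_0-F)_+\le1$. Therefore $\mathbf E|Y_0-F|\le C\delta^2n+2$, and we output $Y=\Phi n+Y_0$. □

## A Uniqueness

This appendix proves Lemma 5. We take $\delta$ small enough that $\theta\le0.6$.

### A.1 The two-step recursion

Put $\nu_{ij}=\pi_i\pi_j(1-\theta\phi(i)\phi(j))$ and $b=\phi(0)-\phi(1)=(\pi_0\pi_1)^{-1/2}$. Note that $\nu_{01}^2-\nu_{00}\nu_{11}=\theta\pi_0\pi_1$, and that $\nu_{01},\nu_{11}\ge c$. With $x=e^{bt}$,

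$$L(t)=\frac1b\ln\frac{\pi_1\ell}{\pi_0},\qquad\text{where}\quad\ell=\frac{\nu_{00}x+\nu_{01}}{\nu_{01}x+\nu_{11}} .$$

The function $\vartheta=-L'$ has the two expressions

$$\vartheta=\frac{\theta\pi_0\pi_1\,x}{(\nu_{00}x+\nu_{01})(\nu_{01}x+\nu_{11})}=\frac{\nu_{01}^2+\nu_{00}\nu_{11}-\nu_{01}\nu_{11}\ell-\nu_{00}\nu_{01}/\ell}{\theta\pi_0\pi_1}.$$

The first shows that $0<\vartheta<1$, $\vartheta(0)=\theta$, $|(\ln\vartheta)'|\le b$ and $\vartheta(t)\le Ce^{bt}$. The second shows that $\vartheta$ is a concave function of $L$.

Let $\mathcal Sf=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. It vanishes on Möbius maps and satisfies $\mathcal S(f\circ g)=((\mathcal Sf)\circ g)\,g'^2+\mathcal Sg$. Since $\ell$ is a Möbius function of $e^{bt}$,

$$\mathcal ST=-\frac{b^2}2(1-\vartheta^2)<0 .$$

Write $T_2=T\circ T$. At $s=0$ we have $T_2'(0)=1$ and $T_2''(0)=0$. Hence $T_2'''(0)=\mathcal ST_2(0)=-b^2(1-\theta^2)$, which is part (iii).

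Let $\Omega=(T_2')^{-1/2}$. Then
$$\Omega''=-\frac12(\mathcal ST_2)\,\Omega\ge\frac{b^2}4(1-\vartheta^2)\,\Omega,$$
so $\Omega$ is convex. Moreover $\Omega(0)=1/(1+s)$.

For (iv), iterate $T$ from $\pm\infty$. The extreme messages converge to limits $t^-\le0\le t^+$ with $T(t^\pm)=t^\mp$. If these limits were nonzero, the mean value theorem would give points on both sides of $0$ where $\Omega=1$. This contradicts convexity, because $\Omega(0)>1$ for $s<0$.

Now let $s\ge0$ be small. We have
$$(\ln\Omega)'=-\tfrac12\big[(\ln\vartheta)'+((\ln\vartheta)'\circ T)\,T'\big].$$
This is $O(1)$ everywhere and $O(s)$ at $0$. It follows that $\Omega''\ge c$ on a fixed neighborhood of $0$. By convexity, $\Omega(t)\ge1-Cs+c\min(t^2,1)$ for all $t$. Consequently

$$k^2\vartheta(t)\vartheta(T(t))=T_2'(t)\le1+Cs-c\min(t^2,1).\tag{21}$$

For (i), note that every internal message is at most $C$. If $z\ge0$ bounds the messages on some level from above, then $T_2(z)+d\eta$ bounds those two levels closer to the root. The map $z\mapsto T_2(z)+d\eta$ is increasing and bounded above by $C$. By (21), on $[0,C]$ it is at most $z+Csz-cz^3+d\eta$.

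So the bound decreases by at least $cz^3/2$ at each step until it falls below $C(\sqrt s+\eta^{1/3})$, and it then stays below that level. This gives the upper bound in (i). One more application of (6) gives the lower bound.

### A.2 Contraction

Define the metric by $|\Psi(t)-\Psi(t')|$, where $\Psi(t)=\int_0^t\sqrt\vartheta$. It dominates $|L(t)-L(t')|$ because $\vartheta\le\sqrt\vartheta$. Internal messages are at most $C$, and $\vartheta(t)\le Ce^{bt}$. So at internal vertices $\Psi(t_v)^2\le C\min(t_v^2,1)$.

Consider an internal vertex $v$ whose children have messages $t_1,\dots,t_k$. Define $\bar t$ by $L(\bar t)=\frac1k\sum_iL(t_i)$, so that $t_v=h_v+T(\bar t)$. Concavity gives $\sum_i\vartheta(t_i)\le k\vartheta(\bar t)$. Also $\vartheta(t_v)\le e^{b\eta}\vartheta(T(\bar t))$ and $|t_v|\le\eta+k|\bar t|$. With $\varepsilon=s+\eta$, inequality (21) yields

$$k\,\vartheta(t_v)\sum_i\vartheta(t_i)\le1+C\varepsilon-c\,\Psi(t_v)^2 .\tag{22}$$

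Given two solutions, interpolate linearly between their values of $\Psi(t_i)$, using a parameter $z\in[0,1]$. Put $\bar\Delta^2=\frac1k\sum_i\Delta_i^2$. By Cauchy–Schwarz and (22),

$$\Big|\frac{d\Psi(t_v)}{dz}\Big|\le\sqrt{\vartheta(t_v)}\sum_i\sqrt{\vartheta(t_i)}\,\Delta_i\le\frac{1+C\varepsilon}{1+c\,\Psi(t_v)^2}\,\bar\Delta .$$

The integral of $1+c\Psi^2$ over an interval of length $\Delta$ is at least $\Delta+c\Delta^3/12$. After adjusting $c$, we obtain

$$\Delta_v(1+c\Delta_v^2)\le(1+C\varepsilon)\bar\Delta .\tag{23}$$

This implies the first claim of (ii).

For the second claim, let $\Delta_{(j)}$ be the largest distance at depth $R-j$. For $j\ge1$ it is at most $C$, since the leaves on these levels agree. If $\Delta_{(j+1)}^2\ge C'\varepsilon$ for a large constant $C'$, then (23) gives
$$\Delta_{(j)}\ge\Delta_{(j+1)}\qquad\text{and}\qquad\Delta_{(j+1)}^{-2}\ge\Delta_{(j)}^{-2}+c .$$
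So either $\Delta_{(R)}^2<C'\varepsilon$, or these inequalities hold for all $1\le j<R$ and $\Delta_{(R)}^2=O(1/R)$. □

## B Spin Systems with External Field

We verify (5). It absorbs the field into $\pi$ and is the usual reparametrization at a fixed point of the tree recursion; see, for example, [6, 28].

Put $x_0=\hat x$, $x_1=1$ and $Z_e=\beta\hat x^2+2\hat x+\gamma$. The symmetric distribution $\nu^*_{ij}=A_{i,j}x_ix_j/Z_e$ has marginals $\pi$. Its determinant is $-(1-\beta\gamma)\hat x^2/Z_e^2=-\theta^*\pi_0\pi_1$. These facts determine it:

$$\nu^*_{ij}=\pi_i\pi_j\big(1-\theta^*\phi(i)\phi(j)\big).$$

Since $\nu^*\ge0$, we have $\theta^*\phi(i)^2\le1$ for both spins. When $\delta>0$, this gives $1/k\le\pi_0/\pi_1\le k$. It also shows that all edge weights are positive for $0\le\theta<\theta^*$.

Now substitute $A_{i,j}=Z_e\,\nu^*_{ij}/(x_ix_j)$ into (1). Each edge contributes $Z_e(1-\theta^*\phi_u\phi_v)$. A vertex with spin $1$ contributes $\pi_1^d=\pi_1^k\pi_1$. A vertex with spin $0$ contributes $\mu(\pi_0/\hat x)^d$, which equals $\pi_1^k\pi_0$ by the equation defining $\hat x$. Collecting the constant factors gives $e^{\Phi n}$, and (5) follows.
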